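\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The maximum principle for elliptic difference operators\\ of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}
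\maketitle

\begin{abstract}
We prove that a symmetric elliptic finite difference system of order $2m$ with constant coefficients obeys the Agmon--Miranda maximum principle, uniformly in the mesh size, if and only if its continuous limit does. The domain only has to satisfy an exterior corkscrew condition. For the discrete Bilaplacian this yields the principle on Lipschitz domains with connected boundary in dimensions two and three, and on convex domains in every dimension. On convex domains we also obtain the optimal bound for the covariance of the membrane model, which was known for the square and the three-dimensional cube. The proofs build on Schweiger's use of low regularity error estimates for difference schemes.
\end{abstract}

\section{Introduction}
\subsection{Elliptic difference operators}
A discrete harmonic function attains its maximum on the boundary, because its value at a site is an average of the neighbouring values. Many other difference operators have no such averaging property. The standard example is the discrete Bilaplacian $\Delta_h^2$, where
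\[\Delta_hu(x)=\frac1{h^2}\sum_{i=1}^\dd\big(u(x+he_i)-2u(x)+u(x-he_i)\big),\qquad x\in(h\Z)^\dd\,.\]
It is the basic scheme for the clamped plate. It also governs the membrane model, the Gaussian field with Hamiltonian $\frac12\sum_x|\Delta_1\psi_x|^2$ and prescribed values outside a finite set: the mean of that field is discrete biharmonic, and its covariance is the Green's function of $\Delta_1^2$.

For a differential operator of order $2m$ the substitute for the maximum principle is the Agmon--Miranda principle, which bounds the derivatives of order $m-1$ of a solution by those of its boundary data. Does this estimate survive discretization, with a constant independent of $h$? As far as we know, this has been open even for $\Delta_h^2$ on a disc. We answer the question for the following class of operators.

Let $\dd\ge2$ and $m,n\ge1$. For $u\colon(h\Z)^\dd\to\R^n$ let
\[L_hu(x)=h^{-2m}\sum_{z\in\Z^\dd}c_zu(x+hz)\,,\]
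where the $c_z$ are real $n\times n$ matrices, only finitely many are nonzero, and $c_{-z}=c_z^T$. We assume that the Hermitian matrix $p(\xi)=\sum_zc_ze^{iz\cdot\xi}$ satisfies
\begin{equation}\label{e:elliptic}
\Lambda^{-1}|\xi|^{2m}\le p(\xi)\le\Lambda|\xi|^{2m}\qquad\text{for }\xi\in[-\pi,\pi]^\dd
\end{equation}
for some $\Lambda$. This is ellipticity in the sense of Thom\'ee \cite{Th}. The continuous limit of $L_h$ is the differential operator $L$ with symbol $p_0(\xi)=\lim_{h\to0}h^{-2m}p(h\xi)$.

Throughout, $\Omega\subset\R^\dd$ is a bounded open set that satisfies an exterior corkscrew condition: for some $\gamma\in(0,\frac12]$,
\begin{equation}\label{e:cork}
B_r(z)\setminus\Omega\text{ contains a ball of radius }\gamma r\text{ whenever }z\notin\Omega\text{ and }r>0\,.
\end{equation}
Every bounded Lipschitz domain has this property. We put $\Omega_h=\Omega\cap(h\Z)^\dd$, and write $\nabla_h^j$ for the collection of all forward difference quotients of order $j$.

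\begin{theorem}\label{t:main}
The following statements are equivalent.
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{AMc} There is a constant $A$ such that for every $g\in C^\infty(\R^\dd;\R^n)$ the solution $U\in g+H^m_0(\Omega)$ of $LU=0$ in $\Omega$ satisfies
\[\|\nabla^{m-1}U\|_{L^\infty(\Omega)}\le A\|\nabla^{m-1}g\|_{L^\infty(\R^\dd)}\,.\]
\item\label{AMd} There is a constant $A'$ such that for every $h>0$ and every $g\colon(h\Z)^\dd\to\R^n$ the solution $u$ of $L_hu=0$ in $\Omega_h$, $u=g$ outside $\Omega_h$ satisfies
\[\sup_{(h\Z)^\dd}|\nabla_h^{m-1}u|\le A'\sup_{(h\Z)^\dd}|\nabla_h^{m-1}g|\,.\]
\end{enumerate}
If \ref{AMc} holds, then $A'$ can be chosen to depend only on $A$, $\gamma$ and the scheme.
\end{theorem}

The validity of \ref{AMc} has been studied in depth, and we recall the results in Theorem \ref{t:known}. For the Bilaplacian they lead to the following statement. Here $\partial\Omega_h$ is the set of lattice points outside $\Omega_h$ at graph distance at most two from $\Omega_h$, and $\Lip(u;S)$ is the Lipschitz constant of $u$ on $S$.

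\begin{corollary}\label{c:bilap}
Let $\Omega$ be a bounded Lipschitz domain with connected boundary. Assume that $\dd\le3$, or that $\Omega$ is convex, or that $\Omega$ is of class $C^1$. Then there is a constant $C$, independent of $h$, such that
\[\Lip(u;\Omega_h\cup\partial\Omega_h)\le C\Lip(u;\partial\Omega_h)\qquad\text{whenever }\Delta_h^2u=0\text{ in }\Omega_h\,.\]
For every $\dd\ge4$ there is a Lipschitz domain for which no such constant exists.
\end{corollary}

As in the second order theory, a maximum principle leads to an error estimate in the maximum norm.

\begin{corollary}\label{c:rate}
Let $n=1$, let $\Omega$ be smooth and $f\in C^\infty(\overline\Omega)$. Let $U\in H^m_0(\Omega)$ solve $LU=f$ in $\Omega$, and let $u_h$ solve $L_hu_h=f$ in $\Omega_h$, both functions being zero outside $\Omega$. Then $\sup|\nabla_h^{m-1}(u_h-U)|\le Ch$ for $h\le1$, with $C$ independent of $h$.
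\end{corollary}

\begin{remark}
Theorem \ref{t:main} is of interest for $m=1$ as well. For example, it shows that in a three-dimensional harmonic lattice whose limit is the Lam\'e system, the equilibrium displacement in a Lipschitz domain with connected boundary is bounded by a multiple of the largest boundary displacement. We do not treat variable coefficients or unstructured meshes.
\end{remark}

\subsection{Weak maximum principles}
The continuous theory begins with Miranda \cite{Mi} and Agmon \cite{Ag}. We collect the results that we use.

\begin{theorem}\label{t:known}
Statement \ref{AMc} holds in each of the following cases, where in (b)--(d) the domain is Lipschitz with connected boundary.
\begin{enumerate}[label=(\alph*)]
\item $n=1$ and $\Omega$ is smooth \cite{Ag}.
\item $L=\Delta^2$, and $\dd\le3$ or $\Omega$ is of class $C^1$ \cite{PV1}.
\item $L=\Delta^2$ and $\Omega$ is convex \cite{KS}.
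\item $\dd=3$, and $L$ is $(-\Delta)^m$ \cite{PV2} or the Lam\'e operator \cite{DK}.
\end{enumerate}
For $L=\Delta^2$ and each $\dd\ge4$ it fails on some Lipschitz domain \cite{MR,PV1}.
\end{theorem}
Some of these works include lower order derivatives of the data on the right-hand side. They are removed by subtracting a polynomial of degree $m-2$ from $g$. For smooth $g$ the solutions considered there are the variational ones.

Much less is known for difference operators that are not of positive type. Thom\'ee \cite{Th} proved stability in the discrete $H^m$-norm, and convergence of order $h^{1/2}$ in that norm for the scheme of Corollary \ref{c:rate}. Hackbusch \cite{Ha} obtained stability in neighbouring fractional Sobolev norms. Pointwise estimates are available in the interior \cite{TW} and near flat pieces of the boundary that are aligned with the lattice \cite{Jo}. However, even for smooth $\Omega$ the set $\Omega_h$ has a staircase boundary, which cannot be flattened.

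There is a parallel literature on finite elements. For the Laplacian, Schatz \cite{Sc} proved a weak maximum principle on polygons. It was extended to convex polyhedra in \cite{LL}, and to curvilinear polyhedra with edge openings below $\pi$ in \cite{LQXY}. Sharp pointwise error estimates for the biharmonic equation, based on H\"older bounds for derivatives of the continuous Green's function, appeared recently in \cite{LLLX}. These proofs use regularity properties of the particular operator and domain. In Theorem \ref{t:main} the continuous maximum principle is the only such input.

\subsection{Green's function estimates}
Our second result concerns the Green's function $G_h$. For $y\in\Omega_h$ the matrix-valued function $G_h(\cdot,y)$ solves $L_hG_h(\cdot,y)=h^{-\dd}\one_{\{y\}}\mathrm{Id}$ in $\Omega_h$, and $G_h(x,y)=0$ unless both points lie in $\Omega_h$. We write $d(x)=\dist(x,\R^\dd\setminus\Omega)$ and $d_h=d+h$.

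\begin{theorem}\label{t:green}
Assume that there is a constant $A$ such that
\begin{equation}\label{e:hess}
|\nabla^mv(x)|\le Ar^{-\dd/2}\|\nabla^mv\|_{L^2(B_r(x))}
\end{equation}
whenever $x\in\Omega$, $r>0$, $v\in H^m_0(\Omega)$ and $Lv=0$ in $\Omega\cap B_r(x)$. Then for all $h>0$, $x,y\in(h\Z)^\dd$ and $0\le i,j\le m$
\begin{equation}\label{e:green}
|\nabla_{h,x}^i\nabla_{h,y}^jG_h(x,y)|\le C\int_{|x-y|+h}^\infty\min(t,d_h(x))^{m-i}\min(t,d_h(y))^{m-j}\frac{\ud t}{t^{\dd+1}}\,,
\end{equation}
where $C$ depends only on $A$, $\gamma$ and the scheme.
\end{theorem}

\begin{corollary}\label{c:membrane}
Let $L_h=\Delta_h^2$ and let $\Omega$ be a bounded convex domain in any dimension $\dd\ge2$. Then \eqref{e:green} holds with a constant depending only on $\Omega$. In particular, with $r=|x-y|+h$ and $\delta=\sqrt{d_h(x)d_h(y)}$,
\[|G_h(x,y)|\le C\begin{cases}\min\left(\delta^{4-\dd},\delta^4r^{-\dd}\right)&\dd\le3\,,\\ \log\left(1+\delta^4r^{-4}\right)&\dd=4\,,\\ \min\left(r^{4-\dd},\delta^4r^{-\dd}\right)&\dd\ge5\,.\end{cases}\]
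\end{corollary}

The last bound has the optimal form, since for $h=0$ it is two-sided in a ball \cite[Chapter 4]{GGS}. M\"uller and Schweiger \cite{MS} proved it, together with bounds for the derivatives, for the square and the three-dimensional cube. (For $\dd=3$ and $i+j=1$ their bound is better than \eqref{e:green} by a logarithm near the diagonal.) Their argument relies on the continuous theory of corners and edges, and it is noted in \cite{S} that this is an obstacle already for $\dd=4$. For the four-dimensional cube, \cite{S} determines $G_h$ up to a bounded error, and more precisely away from the boundary, but does not give its decay at the boundary.

\medskip

Our starting point is the method of \cite{S}, which was devised to study the maximum of the membrane model. Solutions of the continuous problem have slightly more regularity than finite energy. After smoothing with B-splines, any such gain makes the error of the difference scheme at scale $r$ of relative size $(h/r)^\kappa$ in the energy norm, for some $\kappa>0$. However small $\kappa$ is, this suffices to carry pointwise information over to the discrete Green's function \cite[Theorems 2.3 and 3.3, Lemma 4.1]{S}. Lemmas \ref{l:consistency} and \ref{l:gain} are a local version of this error estimate, valid on balls that meet the boundary.

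To prove Theorem \ref{t:main} we reduce it, as Schatz does in \cite{Sc}, to an $\ell^1$-bound for a Green's function $\Gamma$ in boundary layers. The new step is the way in which this bound is obtained. Because $\Gamma$ vanishes on a thick set, unique continuation bounds it in a layer of width at least $s$ by its response to boundary data that vary on scale $s$. For such data we can compare with the continuous solution, which is controlled by \ref{AMc}. The error is $(h/s)^\kappa$ times the very quantity that we want to estimate, and it is absorbed if $s$ is a large fixed multiple of $h$.

For Theorem \ref{t:green} we approximate a discrete solution by continuous ones on all dyadic scales, and use that the errors $(h/r)^\kappa$ are summable. Arguments of this kind are familiar from homogenization \cite{AL,AS}.

Section \ref{s:prelim} contains the discrete tools and Section \ref{s:cont} the continuous ones. In Section \ref{s:proofs} we prove the layer estimate, Lemma \ref{l:layer}, then the two theorems, and finally the corollaries.

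\subsection{Notation}
The conditions \eqref{e:cork}, \ref{AMc} and \eqref{e:hess} are invariant under dilations of $\Omega$. We therefore take $h=1$ unless stated otherwise. Constants $C,c>0$ depend only on the scheme, on $\gamma$ and, in Section \ref{s:proofs}, on $A$. Further dependencies are shown by subscripts.

We write $D_iu=u(\cdot+e_i)-u$ and $D^\alpha=D_1^{\alpha_1}\cdots D_\dd^{\alpha_\dd}$. The norm of $\ell^q(S)$ is taken over $S\cap\Z^\dd$, and $\ell_0(\Omega)$ is the space of lattice functions vanishing outside $\Omega$. Functions in $H^m_0$ are extended by zero. Balls are open, and balls written without a centre are concentric.

The entries of $p$ are Laurent polynomials in the variables $e^{i\xi_j}$ that vanish to order $2m$ at $\xi=0$. So they lie in the $2m$-th power of the ideal generated by the $e^{i\xi_j}-1$. Hence there are real matrices $c_{\alpha\beta}(z)$, finitely many of them nonzero, such that
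\begin{equation}\label{e:form}
a_1(u,v):=\sum_yL_1u(y)\cdot v(y)=\sum_{y,z}\sum_{|\alpha|=|\beta|=m}c_{\alpha\beta}(z)D^\beta u(y+z)\cdot D^\alpha v(y)\,.
\end{equation}
The form associated with $L$ is then
\[a(\varphi,\psi)=\sum_z\sum_{|\alpha|=|\beta|=m}\int c_{\alpha\beta}(z)\partial^\beta\varphi\cdot\partial^\alpha\psi\,.\]
We use these forms only when one argument has compact support, and then they are symmetric. By \eqref{e:elliptic} and Plancherel's theorem, $a_1(u,u)\ge c\|\nabla_1^mu\|_{\ell^2}^2$ and $a(\varphi,\varphi)\ge c\|\nabla^m\varphi\|_{L^2}^2$. For a bounded open set $\omega$ and $g\in H^m_{\mathrm{loc}}(\R^\dd)$ we define $P_\omega g\in H^m_0(\omega)$ by
\[a(P_\omega g,\psi)=a(g,\psi)\qquad\text{for all }\psi\in H^m_0(\omega)\,.\]
Thus the function $U$ in \ref{AMc} is $g-P_\Omega g$. Finally, we fix $R_0$ with $R_0>|z|+(m+1)\sqrt\dd$ whenever $c_z$ or some $c_{\alpha\beta}(z)$ is nonzero.

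\section{Preliminaries}\label{s:prelim}
\subsection{Splines and discrete inequalities}
Let $b_1=\one_{[-1,0)}$ and $b_{j+1}=b_j*b_1$ be the B-splines. We pass between functions on $\Z^\dd$ and on $\R^\dd$ by
\[Iu(x)=\sum_yu(y)\prod_{i=1}^\dd b_{m+1}(x_i-y_i)\,,\qquad T\psi(y)=\int_{y+[0,1]^\dd}\psi\,.\]
Since $b_{j+1}'=b_j(\cdot+1)-b_j$, we have for $|\alpha|\le m$
\begin{equation}\label{e:commute}
\begin{aligned}
\partial^\alpha Iu(x)&=\sum_yD^\alpha u(y)\prod_ib_{m+1-\alpha_i}(x_i-y_i)\,,\\
D^\alpha T\psi(y)&=\int\partial^\alpha\psi(x)\prod_ib_{1+\alpha_i}(y_i-x_i)\ud x\,.
\end{aligned}
\end{equation}
All kernels here are bounded probability densities. The translates of a B-spline that do not vanish on a given unit cell are linearly independent on that cell \cite{dB}. Therefore
\begin{equation}\label{e:stable}
|\partial^\alpha Iu(x)|\le C\|D^\alpha u\|_{\ell^1(B_{R_0}(x))}\,,\qquad|D^\alpha u(y)|\le C\|\partial^\alpha Iu\|_{L^1(B_{R_0}(y))}\,.
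\end{equation}
In particular $I$ is injective, and so it maps the polynomials of degree less than $m$ onto themselves. By \eqref{e:stable}, the usual Poincar\'e, interpolation and Sobolev inequalities carry over to lattice functions if the balls on the right-hand side are enlarged by a bounded amount. For differences of order above $m$ one uses splines of higher degree.

A function that vanishes on a ball of radius $c\rho$ inside $B_\rho$ satisfies the Poincar\'e inequality on $B_\rho$ without subtraction of a polynomial. By \eqref{e:cork} we thus have, for $u\in\ell_0(\Omega)$, $0\le i\le j\le m$ and $1\le q\le\infty$,
\begin{equation}\label{e:poincare}
\|\nabla_1^iu\|_{\ell^q(B_\rho(y))}\le C\rho^{j-i}\|\nabla_1^ju\|_{\ell^q(B_{C\rho}(y))}\qquad\text{if }\rho\ge1+d(y)\,.
\end{equation}
We fix a constant $R\ge4R_0/\gamma$ so large that \eqref{e:poincare} gives
\begin{equation}\label{e:nearbdry}
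|u(y)|\le C\|\nabla_1^ju\|_{\ell^1(B_{R/2}(y))}\qquad\text{if }d(y)\le R_0\,.
\end{equation}
For $u\in\ell_0(\Omega)$ we let $Ju=I(\one_{\{d>R_0\}}u)$. This function belongs to $H^m_0(\Omega)$. By \eqref{e:stable} and \eqref{e:nearbdry}, for $j\le m$ and any ball $B_r$,
\begin{equation}\label{e:J}
\|\nabla^jJu\|_{L^q(B_r)}+\|Iu-Ju\|_{L^q(B_r)}\le C\|\nabla_1^ju\|_{\ell^q(B_{r+R})}\,.
\end{equation}

We also need a Caccioppoli inequality with an $\ell^1$-norm on the right-hand side. Interior estimates such as \eqref{e:interior} go back to \cite{TW}.

\begin{lemma}\label{l:cacc}
Let $r\ge R$, and suppose that at each lattice point of $B_{2r}=B_{2r}(x)$ we have $u=0$ or $L_1u=0$. Then
\begin{equation}\label{e:cacc}
\|\nabla_1^mu\|_{\ell^2(B_r)}\le Cr^{-m-\dd/2}\|u\|_{\ell^1(B_{2r})}\,.
\end{equation}
If $x\in\Z^\dd$ and $L_1u=0$ in all of $B_{2r}$, then
\begin{equation}\label{e:interior}
|u(x)|\le Cr^{-\dd}\|u\|_{\ell^1(B_{2r})}\,.
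\end{equation}
\end{lemma}
\begin{proof}
Put $X(t)=\|\nabla_1^mu\|_{\ell^2(B_t)}$. We claim that for $r\le r_1<r_2\le\frac32r$ and $\rho=r_2-r_1$
\begin{equation}\label{e:cacc1}
X(r_1)\le\tfrac12X(r_2)+C\rho^{-m-\dd/2}\|u\|_{\ell^1(B_{2r})}\,.
\end{equation}
This is trivial for bounded $\rho$, so we assume that $\rho$ exceeds a large constant. Let $\eta$ be a cut-off function with $\eta=1$ on $B_{r_1+\rho/8}$, support in $B_{r_1+\rho/4}$, and $|\nabla^j\eta|\le C\rho^{-j}$ for $j\le m$. By assumption $a_1(u,\eta^2u)=0$. For $k\in\{1,2\}$, $|\beta|=m$, and $z$ equal to zero or one of the shifts in \eqref{e:form}, the discrete product rule gives
\[\left|D^\beta(\eta^ku)(y+z)-\eta(y)^kD^\beta u(y+z)\right|\le C\sum_{j<m}\rho^{j-m}\|\nabla_1^ju\|_{\ell^1(B_{R_0}(y))}\,.\]
Here the error $C\rho^{-1}|D^\beta u(y+z)|$ from shifting the argument of $\eta$ is included in the term $j=m-1$. Let $Y=\sum_{j<m}\rho^{j-m}\|\nabla_1^ju\|_{\ell^2(B_{r_1+\rho/2})}$. It follows from \eqref{e:form} that
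\[cX(r_1)^2\le a_1(\eta u,\eta u)-a_1(u,\eta^2u)\le C\left(X(r_2)Y+Y^2\right).\]
The interpolation inequality, applied on balls of radius $\rho/8$ and summed, gives
\[Y\le\varepsilon X(r_2)+C_\varepsilon\rho^{-m-\dd/2}\|u\|_{\ell^1(B_{2r})}\]
for every $\varepsilon>0$. This proves \eqref{e:cacc1}. The iteration lemma \cite[Chapter V, Lemma 3.1]{Gi} removes the first term on the right-hand side, and we obtain \eqref{e:cacc}.

For \eqref{e:interior} we may assume that $r$ is large. Differences of $u$ are again solutions, so $k$ applications of \eqref{e:cacc} give $\|\nabla_1^{km}u\|_{\ell^2(B_{c_kr})}\le C_kr^{-km-\dd/2}\|u\|_{\ell^1(B_{2r})}$. We choose $km>\dd/2$ and use the Sobolev embedding.
\end{proof}

\subsection{The consistency error}
Given an open set $\omega$, let $\Sigma_\omega=\{y\in\Z^\dd\colon\dist(y,\partial\omega)\le2R\}$. For $\psi\in H^m_{\mathrm{loc}}(\R^\dd)$ we measure the local error of the scheme by
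\[\tau_\psi(y)=\begin{cases}\|\nabla^m\psi\|_{L^2(B_R(y))}&y\in\Sigma_\omega\,,\\ \|\nabla^{m+1}\psi\|_{L^2(B_R(y))}&y\notin\Sigma_\omega\,.\end{cases}\]
It will be finite in all applications. We allow $\omega=\varnothing$, in which case $\Sigma_\omega=\varnothing$. The first estimate below is the Bramble--Hilbert argument of \cite{JS} and \cite[Theorem 2.3]{S}. The other two account for the boundary conditions.

\begin{lemma}\label{l:consistency}
Let $u\in\ell_0(\Omega)$, and let $\omega\subset\Omega$ satisfy \eqref{e:cork}. Then
\begin{equation}\label{e:cons1}
|a_1(T\psi,u)-a(\psi,Iu)|\le C\sum_{y\in\Z^\dd}\tau_\psi(y)|\nabla_1^mu(y)|\,.
\end{equation}
Moreover,
\begin{alignat}{2}
|a(\psi,Iu-Ju)|&\le C\sum_{y\in\Sigma_\omega}\tau_\psi(y)|\nabla_1^mu(y)|\qquad&&\text{if }\omega=\Omega\text{ or }\psi\in H^m_0(\omega)\,,\label{e:cons2}\\
|a_1(\one_{\omega^c}T\psi,u)|&\le C\sum_{y\in\Sigma_\omega}\tau_\psi(y)|\nabla_1^mu(y)|&&\text{if }\psi\in H^m_0(\omega)\,.\label{e:cons3}
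\end{alignat}
\end{lemma}
\begin{proof}
By \eqref{e:form} and \eqref{e:commute}, both $a_1(T\psi,u)$ and $a(\psi,Iu)$ are sums over $y,z,\alpha,\beta$ of terms $c_{\alpha\beta}(z)\mu\cdot D^\alpha u(y)$. In each case $\mu$ is an average of $\partial^\beta\psi$ with respect to a bounded probability density on $B_{R_0}(y)$. Two such averages differ by at most $C\tau_\psi(y)$, where for $y\notin\Sigma_\omega$ we use the Poincar\'e inequality. This proves \eqref{e:cons1}.

Next, we have
\[|a(\psi,Iu-Ju)|\le C\sum_{y\in\Omega,\ d(y)\le R_0}|u(y)|\,\|\nabla^m\psi\|_{L^2(B_{R_0}(y))}\,.\]
Under either assumption in \eqref{e:cons2}, only points with $\dist(y,\partial\omega)\le R_0$ contribute. For these the last norm is at most $\tau_\psi(y')$ for all $y'\in B_{R/2}(y)$. So \eqref{e:cons2} follows from \eqref{e:nearbdry}.

Finally let $w=\one_{\omega^c}T\psi$. If $w(y)\ne0$, then $y\notin\omega$ and $\dist(y,\partial\omega)\le R_0$. The Poincar\'e inequality then gives
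\[|w(y)|\le C\|\nabla^m\psi\|_{L^2(B_{R_0}(y))}\le C\tau_\psi(y')\qquad\text{for all }y'\in B_{R_0}(y)\,.\]
As $|a_1(w,u)|\le C\sum_y|w(y)|\,\|\nabla_1^mu\|_{\ell^1(B_{R_0}(y))}$, we obtain \eqref{e:cons3}.
\end{proof}

\section{Estimates for the continuous problem}\label{s:cont}
\subsection{A small gain of regularity}
We now show that the consistency error of a solution is small compared with its energy. In \cite{S} the required regularity comes from interpolation theory. Since we need a local statement on rough domains, we use Gehring's lemma.

\begin{lemma}\label{l:gain}
There is $\kappa\in(0,\frac12]$, depending only on $L$ and $\gamma$, with the following property. Let $\omega$ be a bounded open set satisfying \eqref{e:cork}, let $B_r$ be a ball with $r\ge2R$, let $g\in H^m_{\mathrm{loc}}(\R^\dd)\cap H^{m+1}(B_{16r})$ and $\varphi=P_\omega g$. Then
\[\|\tau_\varphi+\tau_g\|_{\ell^2(B_r)}\le Cr^{-\kappa}\cM\,,\]
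where
\[\cM=r^{-1}\|\nabla^{m-1}\varphi\|_{L^2(B_{16r})}+\|\nabla^mg\|_{L^2(B_{16r})}+r\|\nabla^{m+1}g\|_{L^2(B_{16r})}\,.\]
\end{lemma}
\begin{proof}
Consider any ball $B_\rho(y)$. Let $Q$ be a polynomial of degree less than $m$, with $Q=0$ unless $B_{2\rho}(y)\subset\omega$. Testing the equation for $\varphi$ with $\eta^{2m}(\varphi-Q)$, for a cut-off function $\eta$, gives the usual Caccioppoli inequality
\begin{equation}\label{e:contcacc}
\|\nabla^m\varphi\|_{L^2(B_\rho(y))}\le C\sum_{j<m}\rho^{j-m}\|\nabla^j(\varphi-Q)\|_{L^2(B_{2\rho}(y))}+C\|\nabla^mg\|_{L^2(B_{2\rho}(y))}\,.
\end{equation}
If $B_{2\rho}(y)\not\subset\omega$, then $\varphi$ vanishes on a ball of radius $2\gamma\rho$ inside $B_{4\rho}(y)$. So in all cases a suitable choice of $Q$ bounds the sum by $C\rho^{-1}\|\nabla^{m-1}\varphi\|_{L^2(B_{4\rho}(y))}$. In particular $\|\nabla^m\varphi\|_{L^2(B_{4r})}\le C\cM$.

By the Sobolev--Poincar\'e inequality we can also bound the sum by $C\rho^{-1}\|\nabla^m\varphi\|_{L^{2\dd/(\dd+2)}(B_{4\rho}(y))}$. Then \eqref{e:contcacc} is a reverse H\"older inequality. Let $H=|\nabla^m\varphi|+|\nabla^mg|$. Gehring's lemma \cite[Chapter V, Proposition 1.1]{Gi} and the Sobolev embedding for $\nabla^mg$ give an exponent $q>2$ with
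\begin{equation}\label{e:meyers}
r^{\dd/2-\dd/q}\|H\|_{L^q(B_{2r})}\le C\cM\,.
\end{equation}

Next, \eqref{e:cork} provides an integer $k$ such that, whenever a cube is divided into $k^\dd$ equal cubes, one of them misses $\partial\omega$. By iteration, $\partial\omega\cap B_{4r}$ is covered by $(k^\dd-1)^l$ cubes of sidelength $8rk^{-l}$ for each $l$. So there is $\sigma>0$ with
\begin{equation}\label{e:porous}
|\{x\in B_{2r}\colon\dist(x,\partial\omega)\le2t\}|\le C(t/r)^\sigma r^\dd\qquad\text{for }0<t\le r\,.
\end{equation}

We choose $t=\sqrt{2Rr}\in[2R,r]$. The function $g-\varphi$ solves $L(g-\varphi)=0$ in $\omega$, and $\varphi$ vanishes outside $\omega$. Interior estimates therefore show that for all lattice points $y\in B_r$
\[\tau_\varphi(y)+\tau_g(y)\le C\|\nabla^{m+1}g\|_{L^2(B_R(y))}+C\begin{cases}\|H\|_{L^2(B_{2R}(y))}&\text{if }\dist(y,\partial\omega)\le t\,,\\ t^{-1-\dd/2}\|H\|_{L^2(B_t(y))}&\text{otherwise}\,.\end{cases}\]
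We sum the squares, and use H\"older's inequality with \eqref{e:meyers} and \eqref{e:porous}. This gives
\[\|\tau_\varphi+\tau_g\|_{\ell^2(B_r)}\le C\left(r^{-1}+(t/r)^{\sigma(1/2-1/q)}+t^{-1}\right)\cM\,,\]
which is the claim.
\end{proof}

\subsection{Unique continuation}
A function that vanishes on a ball cannot be close to a solution unless it is small. We need this in the following form, where the balls are centred at the origin.

\begin{lemma}\label{l:uc}
For every $\varepsilon>0$ there is $C_\varepsilon$ with the following property. If $v\in W^{m,1}(B_3)$ vanishes on a ball of radius $\gamma/2$ inside $B_1$, then
\[\|v\|_{L^1(B_3)}\le\varepsilon\|\nabla^mv\|_{L^1(B_3)}+C_\varepsilon\sup\left\{a(\psi,v)\colon\psi\in C_c^\infty(B_3),\ \|\psi\|_{C^{m+1}}\le1\right\}.\]
\end{lemma}
\begin{proof}
Otherwise there are such functions $v_k$ with $\|v_k\|_{L^1}=1$ and $\|\nabla^mv_k\|_{L^1}\le1/\varepsilon$, for which the supremum tends to zero. By Rellich's theorem a subsequence converges in $L^1(B_3)$. The limit $v$ has norm one, vanishes on a ball, and solves $Lv=0$ in the sense of distributions. Solutions of an elliptic system with constant coefficients are real analytic, so this is impossible.
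\end{proof}

\section{Proofs of the main results}\label{s:proofs}
\subsection{The maximum principle}
Let $x\in\Z^\dd$ and $r_0=\max(1,d(x)/2)$. Let $F$ be a lattice function supported in $B_{r_0}(x)$ with $\|F\|_{\ell^2}\le r_0^{-\dd/2}$, and put
\[\lambda(w)=\sum_yF(y)\cdot\nabla_1^{m-1}w(y)\,.\]
Note that $|\lambda(w)|\le C\|\nabla_1^{m-1}w\|_{\ell^\infty}$. We define $\Gamma\in\ell_0(\Omega)$ by
\begin{equation}\label{e:Gamma}
a_1(w,\Gamma)=\lambda(w)\qquad\text{for all }w\in\ell_0(\Omega)\,.
\end{equation}
So $\Gamma$ is a local average of $(m-1)$-th differences of the Green's function. The next lemma is the core of the proof.

\begin{lemma}\label{l:layer}
Assume \ref{AMc}. Then for all $t\ge1$ and all $g\in C^\infty(\R^\dd;\R^n)$
\[\|\nabla_1^m\Gamma\|_{\ell^1(\{d\le t\})}\le Ct\,,\qquad|a_1(Tg,\Gamma)|\le C\sum_{j=m-1}^{m+1}\|\nabla^jg\|_{L^\infty}\,.\]
\end{lemma}
\begin{proof}
Let $s\ge4R$ be a parameter that we choose at the end. Until then no constant depends on $s$. For $t>0$ let $Z_t$ be a maximal $t$-separated subset of $\partial\Omega$. The balls $B_{2t}(z)$ with $z\in Z_t$ cover all points within distance $t$ of $\partial\Omega$. We consider
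\begin{align*}
\cE&=s^{\dd/2-1}\sum_{z\in Z_s}\|\nabla_1^m\Gamma\|_{\ell^2(B_{2s}(z))}+\sup_{t\ge s}t^{-1}\|\nabla_1^m\Gamma\|_{\ell^1(\{d\le t\})}\,,\\
\cG&=\sup_{t\ge s}t^{-m-1}\|\Gamma\|_{\ell^1(\{d\le t\})}\,,\\
\cN&=\sup\left\{|a_1(Tg,\Gamma)|\colon g\in C^\infty,\ \|\nabla^{m-1+j}g\|_{L^\infty}\le s^{-j}\text{ for }j=0,1,2\right\}.
\end{align*}
Since $\Gamma$ has finite support, $\cE$ is finite.

\emph{Step 1: Estimate of $\cE$}\\
We claim that
\begin{equation}\label{e:step1}
\cE\le C\cG+Cs^{\dd/2}\,.
\end{equation}
By \eqref{e:poincare} we have $|\lambda(\Gamma)|\le Cr_0^{1-\dd/2}\|\nabla_1^m\Gamma\|_{\ell^2}$. So the choice $w=\Gamma$ in \eqref{e:Gamma} gives
\begin{equation}\label{e:energy}
\|\nabla_1^m\Gamma\|_{\ell^2}\le Cr_0^{1-\dd/2}\,.
\end{equation}
Furthermore $L_1\Gamma=0$ in $\Omega\setminus B^*$, where $B^*=B_{r_0+m}(x)$.

We cover the support of $\nabla_1^m\Gamma$ by generations of balls. The first generation consists of the balls $B_{2s}(z)$, $z\in Z_s$, and we assign to it the scale $t=s$. For each $t\in\{s,2s,4s,\ldots\}$ there is a further generation of scale $t$. It consists of the balls of radius $t/4$ around the points of a maximal $t/4$-separated subset of $\{t<d\le2t\}$. Within a generation of scale $t$ the doubled balls have bounded overlap and lie in $\{d\le4t\}$, and on each of them $s+d$ is comparable to $t$.

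Call a ball bad if its double meets $B^*$. On $B^*$ the function $s+d$ is comparable to $s+d(x)$, so the radius $\rho$ of a bad ball is comparable to $s+d(x)$. It follows that there are at most $C$ bad balls, and that $\rho\le Csr_0$ for each of them. By \eqref{e:energy}, a bad ball $B_\rho$ satisfies
\[\rho^{\dd/2}\|\nabla_1^m\Gamma\|_{\ell^2(B_\rho)}\le C\rho\,(\rho/r_0)^{\dd/2-1}\le C\rho s^{\dd/2}\,.\]
For all other balls \eqref{e:cacc} bounds the left-hand side by $C\rho^{-m}\|\Gamma\|_{\ell^1(B_{2\rho})}$. Hence its sum over a generation of scale $t$ is at most $Ct(\cG+s^{\dd/2})$.

Applied to the first generation, this bounds the first term of $\cE$. For the second term we use the Cauchy--Schwarz inequality on each ball and sum over the generations of scale at most $t$. This proves \eqref{e:step1}.

\emph{Step 2: Estimate of $\cG$}\\
We claim that for every $\varepsilon>0$
\begin{equation}\label{e:step2}
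\cG\le C\varepsilon\cE+C_\varepsilon\left(\cN+s^{-1}\cE\right).
\end{equation}
Let $t\ge s$ and $z\in Z_t$. The function $I\Gamma$ vanishes on a ball of radius $\gamma t-R_0\ge\gamma t/2$ inside $B_t(z)$. By Lemma \ref{l:uc} and scaling, there is $\psi_z\in C_c^\infty(B_{3t}(z))$ with $|\nabla^j\psi_z|\le t^{m-1-j}$ for $j\le m+1$ and
\[t^{-m-1}\|I\Gamma\|_{L^1(B_{3t}(z))}\le\varepsilon t^{-1}\|\nabla^mI\Gamma\|_{L^1(B_{3t}(z))}+C_\varepsilon a(\psi_z,I\Gamma)\,.\]
Let $g=\sum_{z\in Z_t}\psi_z$. Summing over $z$ and using \eqref{e:stable} we find
\[t^{-m-1}\|\Gamma\|_{\ell^1(\{d\le t\})}\le C\varepsilon\cE+C_\varepsilon|a(g,I\Gamma)|\,.\]
The supports of the $\psi_z$ have bounded overlap. So $|\nabla^{m-1+j}g|\le Ct^{-j}\le Cs^{-j}$ for $j=0,1,2$, and thus $|a_1(Tg,\Gamma)|\le C\cN$. By \eqref{e:cons1} with $\omega=\varnothing$,
\[|a(g,I\Gamma)-a_1(Tg,\Gamma)|\le Ct^{-2}\|\nabla_1^m\Gamma\|_{\ell^1(\{d\le4t\})}\le Cs^{-1}\cE\,.\]
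This proves \eqref{e:step2}.

\emph{Step 3: Estimate of $\cN$}\\
This is the only step that uses \ref{AMc}. We claim that
\begin{equation}\label{e:step3}
\cN\le C+Cs^{-\kappa}\cE\,.
\end{equation}
Let $g$ be as in the definition of $\cN$, let $\varphi=P_\Omega g$ and $U=g-\varphi$. By \ref{AMc}, both $\nabla^{m-1}U$ and $\nabla^{m-1}\varphi$ are bounded by $C$. We split
\[Tg=\one_\Omega T\varphi+\one_{\Omega^c}T\varphi+TU\,.\]
By \eqref{e:commute} we have $|\nabla_1^{m-1}T\varphi|\le C$, and the Poincar\'e inequality gives $|T\varphi|\le C$ outside $\Omega$. Hence $|\nabla_1^{m-1}(\one_\Omega T\varphi)|\le C$, and by \eqref{e:Gamma}
\[|a_1(\one_\Omega T\varphi,\Gamma)|=|\lambda(\one_\Omega T\varphi)|\le C\,.\]
Because $J\Gamma\in H^m_0(\Omega)$, we have $a(U,J\Gamma)=0$. We apply \eqref{e:cons1} and \eqref{e:cons2} to $U$, and \eqref{e:cons3} to $\varphi$, all with $\omega=\Omega$. This gives
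\[|a_1(Tg,\Gamma)|\le C+C\sum_y\big(\tau_U(y)+\one_{\Sigma_\Omega}(y)\tau_\varphi(y)\big)|\nabla_1^m\Gamma(y)|\,.\]

On a ball $B_{2s}(z)$ we can use Lemma \ref{l:gain} with $\cM\le Cs^{\dd/2-1}$. Since $\tau_U\le\tau_\varphi+\tau_g$, the points within distance $s$ of $\partial\Omega$ contribute at most
\[Cs^{\dd/2-1-\kappa}\sum_{z\in Z_s}\|\nabla_1^m\Gamma\|_{\ell^2(B_{2s}(z))}\le Cs^{-\kappa}\cE\]
to the sum. All other points in the support of $\nabla_1^m\Gamma$ satisfy $d(y)>s$. There, interior estimates for the bounded solution $\nabla^{m-1}U$ give $\tau_U(y)\le Cd(y)^{-2}$. So these points contribute at most
\[C\sum_{l\ge0}(2^ls)^{-2}\|\nabla_1^m\Gamma\|_{\ell^1(\{d\le2^{l+1}s\})}\le Cs^{-1}\cE\,.\]
This proves \eqref{e:step3}.

\emph{Step 4: Choice of the parameters}\\
Together, \eqref{e:step1}, \eqref{e:step2} and \eqref{e:step3} give
\[\cE\le\left(C\varepsilon+C_\varepsilon s^{-\kappa}\right)\cE+C_\varepsilon+Cs^{\dd/2}\,.\]
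We choose first $\varepsilon$ and then $s$ so that the bracket is at most $\frac12$. Then $s$ is a constant and $\cE\le C$. By \eqref{e:step3} also $\cN\le C$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Step 1: \ref{AMc} implies \ref{AMd}}\\
Let $h=1$ and $|\nabla_1^{m-1}g|\le1$. We first write $g$ as the sum of a smooth part and a bounded part. Fix a probability density $\zeta\in C_c^\infty(B_1(0))$ and let $Kw=T(\zeta*Iw)$. This is a lattice convolution whose kernel has finite support and mass one. So $1-K$ is a finite linear combination of shifted first differences. We have
\[g=Tg_1+g_2\,,\qquad\text{where}\quad g_1=\zeta*I\sum_{j=0}^{m-1}(1-K)^jg\,,\quad g_2=(1-K)^mg\,.\]
Here $|g_2|\le C$, and by \eqref{e:commute} $|\nabla^jg_1|\le C$ for $m-1\le j\le m+1$.

Let $x$, $F$ and $\Gamma$ be as above. Lemma \ref{l:layer} gives
\[|a_1(Tg_1,\Gamma)|\le C\,,\qquad|a_1(\one_{\Omega^c}g_2,\Gamma)|\le C\|\nabla_1^m\Gamma\|_{\ell^1(\{d\le R_0\})}\le C\,.\]
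Also $|a_1(\one_\Omega g_2,\Gamma)|=|\lambda(\one_\Omega g_2)|\le C$. Hence $|a_1(g,\Gamma)|\le C$.

Now $g-u\in\ell_0(\Omega)$ and $a_1(u,\Gamma)=0$, so that $\lambda(g-u)=a_1(g,\Gamma)$. We conclude that $|\lambda(u)|\le C$. Since $F$ was arbitrary,
\[\|\nabla_1^{m-1}u\|_{\ell^2(B_{r_0}(x))}\le Cr_0^{\dd/2}\,.\]
If $r_0\le2R$, this already gives $|\nabla_1^{m-1}u(x)|\le C$. Otherwise $L_1D^\alpha u=0$ in $B_{r_0}(x)$ for $|\alpha|=m-1$, and the same bound follows from \eqref{e:interior}.

\emph{Step 2: \ref{AMd} implies \ref{AMc}}\\
Here we keep $\Omega$ fixed and let $h\to0$. We write $T_h$, $I_h$, $J_h$ for the rescaled operators, and $a_h(u,v)=h^\dd\sum L_hu\cdot v$. Let $g$ be smooth with $|\nabla^{m-1}g|\le1$. Let $u_h$ be the discrete solution with data $T_hg$, and $w_h=T_hg-u_h$.

By \ref{AMd} and \eqref{e:J} we have $|\nabla^{m-1}J_hw_h|\le C(A'+1)$. The identity $a_h(w_h,w_h)=a_h(T_hg,w_h)$ shows that the energy of $w_h$ stays bounded, so $J_hw_h$ is bounded in $H^m_0(\Omega)$. For $\psi\in C_c^\infty(\Omega)$ and small $h$, \eqref{e:cons1} with $\omega=\varnothing$ gives
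\[a(\psi,J_hw_h)=a(\psi,I_hw_h)=a_h(T_h\psi,w_h)+o(1)=a_h(T_h\psi,T_hg)+o(1)=a(\psi,g)+o(1)\,.\]
So $J_hw_h$ converges weakly to $P_\Omega g$. It follows that $|\nabla^{m-1}P_\Omega g|\le C(A'+1)$, which implies \ref{AMc}.
\end{proof}

\subsection{The Green's function}
We first use Lemmas \ref{l:consistency} and \ref{l:gain} in a duality argument of Aubin--Nitsche type, in order to approximate a discrete solution by a continuous one.

\begin{lemma}\label{l:approx}
Let $r\ge2R$, and let $u\in\ell_0(\Omega)$ satisfy $L_1u=0$ in $\Omega\cap B_r$. Then there is $v\in H^m_0(\Omega)$ with $Lv=0$ in $\Omega\cap B_r$ and
\[\|\nabla^mv\|_{L^2(B_r)}+r^{\kappa-m}\|Iu-v\|_{L^2(B_r)}\le C\|\nabla_1^mu\|_{\ell^2(B_{2r})}\,.\]
\end{lemma}
\begin{proof}
The set $\omega=\Omega\cap B_r$ satisfies \eqref{e:cork}, because $\gamma\le\frac12$. Let $f=P_\omega Ju$ and $v=Ju-f$. By coercivity $\|\nabla^mf\|_{L^2}\le C\|\nabla^mJu\|_{L^2(B_r)}$. In view of \eqref{e:J}, it only remains to bound $\|f\|_{L^2}$.

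Let $g\in H^m_0(B_{64r})$ solve $Lg=f$ in $B_{64r}$, and let $\varphi=P_\omega g$. Then
\[\|f\|_{L^2}^2=a(g,f)=a(\varphi,f)=a(\varphi,Ju)\,.\]
On the other hand $a_1(\one_\omega T\varphi,u)=0$ by the equation for $u$. The function $\tau_\varphi$ vanishes outside $B_{2r}$, so the three estimates of Lemma \ref{l:consistency} give
\[\|f\|_{L^2}^2\le C\|\tau_\varphi\|_{\ell^2(B_{2r})}\|\nabla_1^mu\|_{\ell^2(B_{2r})}\,.\]
We apply Lemma \ref{l:gain} on $B_{2r}$. The energy estimates for $g$ and $\varphi$ and interior regularity for $g$ show that $\cM\le Cr^m\|f\|_{L^2}$. Therefore $\|f\|_{L^2}\le Cr^{m-\kappa}\|\nabla_1^mu\|_{\ell^2(B_{2r})}$.
\end{proof}

This allows us to carry \eqref{e:hess} over to the lattice.

\begin{lemma}\label{l:pointwise}
Assume \eqref{e:hess}. Let $x\in\Z^\dd$ and $r\ge1$, and let $u\in\ell_0(\Omega)$ satisfy $L_1u=0$ in $\Omega\cap B_r(x)$. Then
\[|\nabla_1^mu(x)|\le Cr^{-\dd/2}\|\nabla_1^mu\|_{\ell^2(B_r(x))}\,.\]
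\end{lemma}
\begin{proof}
All balls are centred at $x$. If $v\in H^m_0(\Omega)$ and $Lv=0$ in $\Omega\cap B_\rho$, then \eqref{e:hess} and the continuous version of \eqref{e:cacc} give
\begin{equation}\label{e:hess2}
\|\nabla^mv\|_{L^\infty(B_{\rho/4})}\le C\rho^{-\dd/2}\|\nabla^mv\|_{L^2(B_{\rho/2})}\le C\rho^{-m-\dd/2}\|v\|_{L^2(B_\rho)}\,.
\end{equation}
Let $s\ge16R$ be a constant to be chosen. We may assume $r\ge2s$. Put
\[r_k=2^{-k}r\,,\qquad E_k=r_k^{-\dd/2}\|\nabla_1^mu\|_{\ell^2(B_{r_k})}\,.\]
Let $N$ be the last index with $r_N\ge s$, and $E^*=\max_{k\le N}E_k$. For $1\le k\le N$ let $v_k$ be given by Lemma \ref{l:approx} on $B_{r_k}$, so that
\begin{equation}\label{e:vk}
\|Iu-v_k\|_{L^2(B_{r_k})}\le Cr_k^{m+\dd/2-\kappa}E^*\,.
\end{equation}
By \eqref{e:hess2} we have $|\nabla^mv_1|\le CE_0$ on $B_{r_1/4}$, and $|\nabla^m(v_k-v_{k-1})|\le Cr_k^{-\kappa}E^*$ on $B_{r_k/4}$ for $2\le k\le N$. Summing these bounds we find
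\[\|\nabla^mv_k\|_{L^\infty(B_{r_k/4})}\le C\beta\,,\qquad\text{where }\beta=E_0+s^{-\kappa}E^*\,.\]
By Taylor's theorem and \eqref{e:vk}, there is thus a polynomial $Q$ of degree less than $m$ with
\[\|I(u-Q)\|_{L^1(B_{r_k/4})}\le C\beta r_k^{m+\dd}\,.\]
If $B_{r_k/8}\not\subset\Omega$, then $Iu$ vanishes on a ball of radius $\gamma r_k/16$ inside $B_{r_k/4}$. By the equivalence of norms on polynomials, $IQ$ then obeys the same bound, and we can take $Q=0$. In both cases $u-Q$ satisfies the assumption of Lemma \ref{l:cacc} in $B_{r_k/8}$. So \eqref{e:stable} and \eqref{e:cacc} give $E_{k+4}\le C\beta$.

Since trivially $E_k\le CE_0$ for $k\le4$, we have shown that $E^*\le CE_0+Cs^{-\kappa}E^*$, with $C$ independent of $s$. For $s$ large enough this gives $E^*\le CE_0$. Finally $|\nabla_1^mu(x)|\le(2s)^{\dd/2}E_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:green}]
Both sides of \eqref{e:green} scale in the same way, so we take $h=1$.

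\emph{Step 1: The case $i=j=m$}\\
For a lattice function $F$ let $u_F\in\ell_0(\Omega)$ solve $a_1(u_F,w)=\sum F\cdot\nabla_1^mw$ for all $w\in\ell_0(\Omega)$. The operator $F\mapsto\nabla_1^mu_F$ is symmetric and bounded on $\ell^2$, and its kernel is $\Pi(x,y)=\nabla_{1,x}^m\nabla_{1,y}^mG_1(x,y)$. In particular $|\Pi|\le C$.

Suppose that $r=|x-y|/3\ge m+1$. If $F$ is supported in $B_r(y)$, then $L_1u_F=0$ in $\Omega\cap B_r(x)$. So Lemma \ref{l:pointwise} gives $|\nabla_1^mu_F(x)|\le Cr^{-\dd/2}\|F\|_{\ell^2}$. By duality, $\|\Pi(x,\cdot)\|_{\ell^2(B_r(y))}\le Cr^{-\dd/2}$. We apply Lemma \ref{l:pointwise} once more, to the rows of $\nabla_{1,x}^mG_1(x,\cdot)$ on $B_r(y)$. This yields $|\Pi(x,y)|\le Cr^{-\dd}$, as required.

\emph{Step 2: Lower order differences}\\
Suppose that \eqref{e:green} holds for $(i,j+1)$. We deduce it for $(i,j)$. Since $G_1(x,y)=G_1(y,x)^T$, the theorem then follows by induction.

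By \eqref{e:cork} there is a lattice point $y^*$ with
\[|y^*-y|\le Cd_1(y)\,,\qquad|y^*-x|\ge d_1(y)\,,\qquad B_{m+1}(y^*)\cap\Omega=\varnothing\,.\]
Let $\rho=|y^*-y|+d_1(y)$. If $|x-y|\ge2\rho$, we join $y$ to $y^*$ by a segment. Otherwise we move radially away from $x$ to the sphere $\partial B_{3\rho}(x)$, then along a great circle, and then radially to $y^*$. Following this curve on the lattice gives a nearest neighbour path $y=y_0,\ldots,y_l=y^*$ with
\[l\le Cd_1(y)\,,\qquad d_1(y_k)\le Cd_1(y)\,,\qquad1+|x-y_k|\ge c(1+|x-y|+k)\,.\]
So the number of indices $k$ with $1+|x-y_k|\le t$ is at most $C\min(t,d_1(y))$, and it is zero for $t<c(1+|x-y|)$. As $\nabla_{1,x}^i\nabla_{1,y}^jG_1(x,y^*)=0$, we obtain
\begin{align*}
|\nabla_{1,x}^i\nabla_{1,y}^jG_1(x,y)|&\le C\sum_{k=0}^l|\nabla_{1,x}^i\nabla_{1,y}^{j+1}G_1(x,y_k)|\\
&\le C\int_{c(1+|x-y|)}^\infty\min(t,d_1(x))^{m-i}\min(t,d_1(y))^{m-j}\frac{\ud t}{t^{\dd+1}}\,.
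\end{align*}
Rescaling $t$ removes the factor $c$ from the lower limit.
\end{proof}

\subsection{The corollaries}
\begin{proof}[Proof of Corollary \ref{c:bilap}]
By Theorems \ref{t:main} and \ref{t:known} it suffices to see that the asserted estimate is equivalent to \ref{AMd} for $L_h=\Delta_h^2$.

Assume \ref{AMd}. We extend $u|_{\partial\Omega_h}$ to a function $g$ on the lattice with the same Lipschitz constant. The solution with data $g$ agrees with $u$ on $\Omega_h\cup\partial\Omega_h$, and by \ref{AMd} its Lipschitz constant is at most $C\Lip(u;\partial\Omega_h)$. The converse holds because every lattice edge has both ends in $\Omega_h\cup\partial\Omega_h$ or both ends outside $\Omega_h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:rate}]
Here constants may depend on $\Omega$ and $f$. By elliptic regularity $U|_\Omega$ has an extension $\tilde U\in C_c^\infty(\R^\dd)$, which vanishes to order $m$ on $\partial\Omega$. Let $p_h(\xi)=h^{-2m}p(h\xi)$, and let $W$ be obtained from $\tilde U$ by the Fourier multiplier $\one_{[-\pi/h,\pi/h]^\dd}\,p_0/p_h$. On this cube $|p_0/p_h-1|\le Ch|\xi|$. Hence
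\[|\nabla^{m-1}(W-\tilde U)|\le Ch\,,\qquad|L_hW-L\tilde U|\le C_kh^k\quad\text{for every }k\,.\]
Let $S$ be the set of lattice points outside $\Omega$ within distance $R_0h$ of $\Omega$, and let $g=\tilde U-W-\one_S\tilde U$. As $|\tilde U|\le Ch^m$ on $S$, we have $|\nabla_h^{m-1}g|\le Ch$. Let $w$ be the discrete solution with data $g$. By Theorems \ref{t:main} and \ref{t:known}, $|\nabla_h^{m-1}(w-g)|\le Ch$.

The function $U+w-g$ vanishes outside $\Omega_h$ and equals $W+w$ on $\Omega_h\cup S$. So it solves the problem for $u_h$ with $f$ replaced by $L_hW$. By the energy estimate, $|\nabla_h^{m-1}(U+w-g-u_h)|\le C_kh^{k-\dd/2}$. We take $k\ge1+\dd/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:membrane}]
We verify \eqref{e:hess} with the help of the following theorem of Mayboroda and Maz'ya \cite{MM}. Let $\Omega$ be convex, $z\in\partial\Omega$ and $0<\rho<\frac1{10}\diam\Omega$. If $v\in H^2_0(\Omega)$ and $\Delta^2v\in C_c^\infty(\Omega\setminus\overline{B_{10\rho}(z)})$, then
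\[|\nabla^2v|\le C_\Omega\,\rho^{-2-\dd/2}\|v\|_{L^2(B_{5\rho}(z))}\qquad\text{in }\Omega\cap B_{\rho/5}(z)\,.\]
This extends to all $v\in H^2_0(\Omega)$ with $\Delta^2v=0$ in $\Omega\cap B_{11\rho}(z)$. Indeed, we can approximate $\Delta^2v$ in $H^{-2}(\Omega)$ by test functions, and multiply these by a cut-off function that vanishes near $\overline{B_{10\rho}(z)}$ and equals one near the complement of $B_{11\rho}(z)$.

Now let $v$, $x$ and $r$ be as in \eqref{e:hess}. If $r>\diam\Omega$, then $v=0$. If $d(x)\ge r/100$, then \eqref{e:hess} is an interior estimate. In the remaining case we take $\rho=r/15$ and a boundary point $z$ closest to $x$, and combine the bound above with the Poincar\'e inequality on $B_{5\rho}(z)$.

So Theorem \ref{t:green} applies. For $i=j=0$ the integrand in \eqref{e:green} is at most $\min(t^4,\delta^4)t^{-\dd-1}$, and integration gives the three stated bounds.
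\end{proof}

\end{document}
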